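\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand\eset{\varnothing}
\newcommand\inv{^{-1}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbR{\mathbb{R}}
\newcommand\fC{\mathfrak C}
\newcommand\fG{\mathfrak G}
\newcommand\fW{\mathfrak W}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\ba{\mathbf a}
\newcommand\bm{\mathbf m}
\newcommand\bu{\mathbf u}
\newcommand\by{\mathbf y}
\newcommand\bA{\mathbf A}
\newcommand\bM{\mathbf M}
\newcommand\Phih{{(\Phi,h)}}
\newcommand\clos{\operatorname{cl}}

\begin{document}

\begin{center}
\large\textsc{Lattice Points in Orthotopes\\
and Tutte Invariance of Weighted Gain Graphs,\\
with the Order Treated as a Weight}\\[15pt]
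\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip15pt

{\small
\textsc{Abstract.}
A \emph{weighted gain graph} has group elements on its oriented edges and
semigroup elements on its vertices.  When the group is lattice ordered, Forge
and Zaslavsky attach to it a \emph{total dichromatic polynomial}, which is a
Tutte invariant and which counts the lattice points of an orthotope that avoid
given affinographic hyperplanes.  We give short, self-contained proofs.  A
polynomial with one variable for each orbit of weights is a Tutte invariant
over any group, almost by definition, and their polynomial is the case in
which the lattice supplies a second vertex weight.  The one lemma we need also
yields their forest expansion and their counting formulas, one of which
requires a corrected constant.
\par}

\tableofcontents

\section{Introduction}\label{intro}

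Let $\cA$ be a finite set of \emph{affinographic hyperplanes} in $\bbR^n$,
that is, hyperplanes $x_j=x_i+a$ with $i\ne j$ and $a\in\bbZ$.  A subset $\cB$
is \emph{centered} if its intersection is not empty.  Joining $i$ to $j$ for
each hyperplane of $\cB$ gives a graph on $\{1,\ldots,n\}$, whose components
form a partition $\pi(\cB)$.  Write $x^+:=\max(x,0)$.  The first of the two
results in the title of Forge and Zaslavsky's paper \cite{FZ} is the following
count.

\begin{thm}[{\cite[Theorems 1.1 and 5.15]{FZ}}]\label{T:box}
For integers $m_1,\ldots,m_n\ge0$, the number of integer points of the
orthotope $[0,m_1]\times\cdots\times[0,m_n]$ that lie on no hyperplane of
$\cA$ is
\[
\sum_{\cB\subseteq\cA\text{ centered}}(-1)^{|\cB|}\prod_{W\in\pi(\cB)}
\Big(1+\min_{i\in W}(m_i-\xi_i)+\min_{i\in W}\xi_i\Big)^+,
\]
where in each term $\xi$ is any integer point of $\bigcap\cB$.
\end{thm}

The second places this count in a general theory.  The count is an evaluation
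of a polynomial $Q_\Phih$, defined for every weighted gain graph $\Phih$ with
a lattice-ordered gain group, and that polynomial obeys Tutte's laws.  (The
definitions are in Sections \ref{defs} and \ref{invariant}.)

\begin{thm}[{\cite[Theorem 3.1]{FZ}}]\label{T:tutte}
For every lattice-ordered group and every abelian semigroup on which it acts,
the total dichromatic polynomial $Q_\Phih(\bu,v,z)$ is a Tutte invariant of
weighted gain graphs.
\end{thm}

The difficulty in Theorem \ref{T:tutte} is that contracting an edge requires
switching, and switching changes $Q$.  Forge and Zaslavsky use the order to
select a ``top'' switching for each balanced edge set.  They then show that
these selections are compatible: top switchings factor, and hence top
contractions compose \cite[Proposition 2.2]{FZ}.  That argument also draws on
the theory of minors in \cite{BG}.

We never compare the top switchings of two edge sets.  Instead we forget the
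order and index the variables by \emph{orbits} of weights.  The resulting
polynomial $Z$ is unchanged by switching, so its deletion-contraction law is
that of an ordinary weighted graph.  It might seem that $Z$ is weaker than
$Q$.  But a lattice-ordered group, with the operation of meet, is itself a
weight semigroup, and giving every vertex the identity as a second weight
turns $Z$ into $Q$.  Thus Theorem \ref{T:tutte} is a special case of an easier
theorem that holds for all groups.

\begin{exam}
Here is one edge of \cite[Example 1.1]{FZ}.  The gain group is $\bbZ^2$,
weights combine by componentwise maximum, the vertices have weights $(2,0)$
and $(-1,3)$, and the edge has gain $(-1,2)$.  Switching the vertices by
$(-1,2)$ and $(0,0)$ makes the gain zero.  The first weights then combine to
$(1,3)$ and the second weights to $(-1,0)$.  The orbit of this pair under
translation contains $((2,3),(0,0))$, and $u_{(2,3)}$ is indeed the variable
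that the edge contributes to $Q$.
\end{exam}

The other ingredients have precedents.  Without gains, $Z$ is the polynomial
of Noble and Welsh \cite{NW}, extended to semigroup weights in \cite{EMM,FZ}.
Reduction to an edge of identity gain by switching invariance is a standard
device; see \cite{TFS} and \cite[Lemma 5.1]{BCFVZ}.  For the group of order
two, recording the weight of a component up to the group action is familiar
from the power-sum expansion of the chromatic signed-symmetric function
\cite{KT}.  Our counting is Whitney's inclusion-exclusion \cite{Whitney},
which is applied to gain graphs in \cite{TFS} and noted as an alternative in
\cite{FZ}; used directly, it needs neither contraction nor color filters.  The
hypercube case of Theorem \ref{T:box} is from \cite{SOA}, and list coloring
without gains is treated in \cite{EMMlist}.  What I have not found elsewhere
is the use of the order as a weight.

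Section \ref{defs} has the definitions and an elementary lemma, and Section
\ref{invariant} proves Theorem \ref{T:tutte}.  Section \ref{forest} obtains
the forest expansion of \cite{FZ} without semimatroids.  Section
\ref{coloring} proves Theorem \ref{T:box} and its higher-dimensional version
\cite[Theorem 5.11]{FZ}, where one constant must be corrected (Example
\ref{X:correction}).  The proofs in these three sections are independent of
one another and use no outside result.  Citations of \cite{FZ}, including the
correction, refer to the arXiv text.

\section{Weighted gain graphs}\label{defs}

\subsection{Gains and weights}

Graphs are finite, with $n$ vertices and edge set $E$.  An edge may be a
\emph{link} (two different ends), a \emph{loop}, a \emph{half edge} (one end),
or a \emph{loose edge} (no end).  The \emph{components} of $S\subseteq E$ are
those of the spanning subgraph with edge set $S$; isolated vertices count and
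loose edges do not.  There are $c(S)$ of them.  In the term of an edge set,
$\prod_K$ always runs over the components $K$ of that set, and $i\in K$ means
that $i$ is a vertex of $K$.

Let a group $\fG$, with identity $1$, act on the right by automorphisms on an
abelian semigroup $(\fW,+)$.  In a \emph{weighted gain graph} $\Phih$, each
vertex $i$ has a weight $h_i\in\fW$, and each link or loop $e_{ij}$, oriented
from $i$ to $j$, has a gain $\phi(e_{ij})\in\fG$, which is inverted when the
orientation is reversed.  Gains multiply along walks.  A subgraph or edge set
is \emph{balanced} if it has no half edge and all its circles (simple closed
walks, loops included) have gain $1$.  The number of balanced components of
$S$ is $b(S)$.

\emph{Switching} by a $\fG$-valued vertex function $\theta$ replaces
$\phi(e_{ij})$ by $\theta_i\inv\phi(e_{ij})\theta_j$ and $h_i$ by
$h_i\theta_i$.  To \emph{contract} a link, switch so that its gain is $1$,
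delete it, and merge its ends, adding their weights.

\subsection{Neutralizers}

A \emph{neutralizer} of a connected subgraph $K$ is a $\fG$-valued function
$\eta$ on its vertices that switches all its gains to $1$; in other words,
\begin{equation}\label{E:neutral}
\phi(e_{ij})=\eta_i\eta_j\inv\quad\text{for every link or loop $e_{ij}$ of }K.
\end{equation}
A subgraph with a half edge is deemed to have no neutralizer.  The following
fact is standard \cite[Section 5]{BG}.

\begin{lem}\label{L:neutral}
For a connected subgraph $K$ with spanning tree $T$, these are equivalent:
{\rm(i)}~$K$ is balanced; {\rm(ii)}~each edge of $K$ outside $T$ closes a
balanced circle with $T$; {\rm(iii)}~$K$ has a neutralizer.  When they hold,
$K$ and $T$ have the same neutralizers, and these are the right multiples
$\eta g$, $g\in\fG$, of any one of them.
\end{lem}

\begin{proof}
Let $T_{ij}$ be the path in $T$ from $i$ to $j$.  Solving \eqref{E:neutral}
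outward from a root $r$ shows that the neutralizers of $T$ are the functions
$i\mapsto\phi(T_{ir})g$.  Gains of the form \eqref{E:neutral} telescope along
walks, so (iii) implies (i), which implies (ii).  Under (ii), a neutralizer of
$T$ satisfies $\phi(e_{ij})=\phi(T_{ij})=\eta_i\eta_j\inv$ for every edge of
$K$, so it neutralizes $K$.
\end{proof}

\subsection{Lattice-ordered groups}

Suppose $\fG$ is lattice ordered.  All we use is that meet is associative and
commutative and that $(f\wedge f')g=fg\wedge f'g$.  By this identity and Lemma
\ref{L:neutral}, a balanced connected subgraph $K$ has exactly one neutralizer
with $\bigwedge_{i\in K}\eta_i=1$, its \emph{top} neutralizer.  With this
$\eta$, put
\[
h/K:=\sum_{i\in K}h_i\eta_i .
\]
In the \emph{top contraction} of a link, which is the contraction meant in
Theorem \ref{T:tutte}, the switching is by the top neutralizer of the link at
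its two ends and by $1$ elsewhere.

\section{Two Tutte-invariant polynomials}\label{invariant}

A \emph{Tutte invariant} is a function $f$ of weighted gain graphs that
satisfies
\begin{equation}\label{E:dc}
f\Phih=f\big(\Phih\setminus e\big)+f\big(\Phih/e\big)
\quad\text{for every link }e,
\end{equation}
is multiplicative over disjoint unions, is invariant under isomorphism, and
equals $1$ on the empty graph.  (A loose edge is a separate factor, as
\cite[Equation (3.3)]{FZ} requires.)  The \emph{total dichromatic polynomial},
with a variable $u_w$ for each $w\in\fW$, is
\[
Q_\Phih(\bu,v,z):=\sum_{S\subseteq E}v^{|S|-n+b(S)}z^{c(S)-b(S)}
\prod_{K\text{ balanced}}u_{h/K}.
\]

Now let $\fG$ be any group.  For a connected subgraph $K$, collect the total
weights given by all its neutralizers:
\[
\Omega(K):=\Big\{\sum_{i\in K}h_i\eta_i:\eta\text{ neutralizes }K\Big\}.
\]
By Lemma \ref{L:neutral}, this is a $\fG$-orbit in $\fW$ if $K$ is balanced
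and is empty otherwise.  With a variable $t_\Omega$ for each orbit $\Omega$,
and one more variable $t_\eset$, define
\[
Z_\Phih:=\sum_{S\subseteq E}v^{|S|-n+b(S)}\prod_K t_{\Omega(K)} .
\]

\begin{prop}\label{P:Z}
For any gain group, $Z$ is unchanged by switching and is a Tutte invariant,
whichever switching is used for contraction.
\end{prop}

\begin{proof}
A function $\eta$ neutralizes $K$ after switching by $\theta$ exactly when
$\theta\eta$ neutralizes it before, and both give the total
$\sum h_i\theta_i\eta_i$.  So switching changes no $\Omega(K)$, and therefore
does not change $Z$.

In proving \eqref{E:dc} we may thus assume that $e=e_{pq}$ has gain $1$ and is
contracted with no further switching.  The sets $S\not\ni e$ give
$Z_{\Phih\setminus e}$.  If $S\ni e$, merging $p$ and $q$ turns the components
of $S$ into those of $S\setminus e$ in $\Phi/e$.  Equation \eqref{E:neutral}
for $e$ says only that $\eta_p=\eta_q$, so corresponding components have the
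same neutralizers.  They have the same $\Omega$ because
$h_p\eta_p+h_q\eta_p=(h_p+h_q)\eta_p$.  As $|S|-n$ is also unchanged, the sets
$S\ni e$ give $Z_{\Phih/e}$.

In a disjoint union, $S$ is chosen independently in each part and its term
factors accordingly.  The remaining two properties are immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tutte}]
Let $\fG$ act diagonally on the semigroup $(\fW,+)\times(\fG,\wedge)$, and
give vertex $i$ the weight $\tilde h_i:=(h_i,1)$.  Each orbit contains exactly
one pair of the form $(w,1)$; rename its variable $u_w$, and rename $t_\eset$
as $z$.  For balanced $K$, the orbit $\Omega(K)$ consists of the pairs
$(\sum h_i\eta_i,\bigwedge\eta_i)$, so it contains $(h/K,1)$.  Hence
\[
Q_\Phih=Z_{(\Phi,\tilde h)} .
\]
Adjoining the second weight $1$ commutes with deletion, disjoint union, and
isomorphism.  It commutes with top contraction of a link $e_{pq}$ as well,
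since the merged vertex receives the second weight
$\theta_p\wedge\theta_q=1$.  Proposition \ref{P:Z} now gives the theorem.
\end{proof}

\section{Expansion by forests}\label{forest}

Order $E$ linearly.  A \emph{spanning forest} is any set $F$ of links that
contains no circle.  An edge $e\notin F$ is \emph{externally active} if it is
loose or is the largest edge of a balanced circle in $F\cup\{e\}$.  Let
$\varepsilon(F)$ be the number of such edges.  The proof below is the usual
partition of edge sets into intervals \cite{Crapo}, as in \cite{FZ}, but
carried out in the graph itself.

\begin{thm}[{\cite[Theorem 4.6]{FZ}}]\label{T:forest}
For every linear ordering of $E$,
\[
Q_\Phih(\bu,v,0)=\sum_{F\text{ spanning forest}}
(1+v)^{\varepsilon(F)}\prod_K u_{h/K}.
\]
\end{thm}

\begin{proof}
Only balanced sets contribute when $z=0$.  Scan a set $S$ without half edges
in increasing order, keeping each link whose ends are not yet connected by
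kept edges.  By induction along the scan, the result is $F$ if and only if
$S\supseteq F$ and each $e\in S\setminus F$ is loose or is the largest edge of
a circle in $F\cup\{e\}$.  By Lemma \ref{L:neutral}, such an $S$ is balanced
exactly when all those circles are, and then its components have the same
neutralizers as those of $F$.  So the balanced sets that yield $F$ are the
sets $F\cup A$, with $A$ any set of externally active edges, and the term of
$F\cup A$ is $v^{|A|}\prod_Ku_{h/K}$, taken over the components of $F$.  Sum
over $A$.
\end{proof}

\section{Counting colorations}\label{coloring}

\subsection{Finite lists}

Let $\fG$ act freely on the right on a set $\fC$ of colors, and let the
weights be finite subsets of $\fC$, combined by intersection.  A
\emph{coloration} chooses $x_i\in h_i$ for each vertex.  A link or loop
$e_{ij}$ is \emph{improper} if $x_j=x_i\phi(e_{ij})$; a loose edge is always
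improper and a half edge never is.  A coloration is \emph{proper} if no edge
is improper.

\begin{thm}[{\cite[Proposition 5.2 and Theorem 5.4]{FZ}}]\label{T:list}
The number of proper colorations is
\begin{equation}\label{E:list}
\sum_{B\subseteq E\text{ balanced}}(-1)^{|B|}\prod_K
\Big|\bigcap_{i\in K}h_i\eta_i\Big|,
\end{equation}
where $\eta$ is any neutralizer of $K$.  If $\fG$ is lattice ordered, this is
$(-1)^nQ_\Phih(\bu,-1,0)$ at $u_w=-|w|$.
\end{thm}

\begin{proof}
By inclusion-exclusion the number is
$\sum_{S\subseteq E}(-1)^{|S|}\prod_KN_K$, where $N_K$ counts the colorations
of $K$ in which every edge is improper.  If $K$ is unbalanced then $N_K=0$,
for a half edge is never improper and the gain of a circle of improper edges
fixes a color.  If $K$ is balanced, then by \eqref{E:neutral} its edges are
all improper exactly when $x_i\eta_i$ is the same color for all $i\in K$.
That color determines $x$ and may be any element of $\bigcap h_i\eta_i$.  This
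proves \eqref{E:list}.  For the last assertion take top neutralizers.
\end{proof}

Forge and Zaslavsky also write such sums with a M\"obius function, which
amounts to collecting equal products.  For balanced $B$, let $\clos B$ consist
of the loose edges and all edges whose ends are joined in $B$ by a path,
possibly of length $0$, having the same gain as the edge.  The components of
$\clos B$ have the same vertices and neutralizers as those of $B$.  So
$\clos B$ is balanced, gives the same product in \eqref{E:list}, and is the
least \emph{closed} balanced set ($C=\clos C$) that contains $B$.  The
collected coefficients $\nu(C):=\sum_{\clos B=C}(-1)^{|B|}$ therefore satisfy
\[
\sum_{C'\subseteq C\text{ closed}}\nu(C')=\sum_{B\subseteq C}(-1)^{|B|}
=\begin{cases}1&\text{if }C=\eset,\\0&\text{otherwise.}\end{cases}
\]
This is the recursion that defines $\mu(\eset,C)$ in the poset of closed
balanced sets, with the convention of \cite{FZ} that $\mu(\eset,C)=0$ if
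$\eset$ is not closed.  Thus in \eqref{E:list}, and in every formula derived
from it below, one may sum over closed balanced $B$ with $\mu(\eset,B)$ in
place of $(-1)^{|B|}$.

\subsection{Affinographic hyperplanes}

We now specialize to integer colors.

\begin{proof}[Proof of Theorem \ref{T:box}]
Take $\fG=\fC=\bbZ$, the lists $h_i=\{0,\ldots,m_i\}$, and an edge $e_{ij}$ of
gain $a$ for each hyperplane $x_j=x_i+a$.  We must count proper colorations.
A centered set is balanced, as one sees by adding its equations around a
circle.  A balanced set is centered, since its integer common points $\xi$ are
precisely the functions for which $-\xi$ neutralizes every component.  In
\eqref{E:list}, the intersection $\bigcap_{i\in K}(h_i-\xi_i)$ consists of the
integers from $-\min\xi_i$ to $\min(m_i-\xi_i)$.
\end{proof}

If $\xi$ is chosen with maximum $0$ on each component, then $-\xi_i$ is the
gain of a path from $i$ to a vertex attaining the maximum, and $-\min\xi_i$ is
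the largest gain of a path in the component.  The M\"obius form of Theorem
\ref{T:box} is then exactly \cite[Theorem 5.15]{FZ}.  For large $m_i$ the
positive-part signs can be dropped, so that each factor is a minimum of
functions $m_i+\text{constant}$.  This is the sense in which the linearity
asserted in \cite[Theorem 1.1]{FZ} holds.  It is necessarily piecewise: the
hyperplane $x_1=x_2$ gives the factor $1+\min(m_1,m_2)$.

\subsection{Bounded colors in an integer lattice}

Let $\fG=\fC=\bbZ^d$, ordered componentwise.  Vertex $i$ has the list
\[
H_i=\{\by\in\bbZ^d:\by\ge\ba_i\}\setminus X_i,
\]
where $X_i$ is a finite set of points $\ge\ba_i$.  For
$\bm=(\bm_1,\ldots,\bm_n)\in(\bbZ^d)^n$, let $\chi(\bm)$ count the proper
colorations in which the color of each vertex $i$ is $\le\bm_i$.  Put
$\hat\ba_i:=\bigvee X_i$, or $\hat\ba_i:=\ba_i-(1,\ldots,1)$ if $X_i=\eset$.
For a balanced connected subgraph $K$ with neutralizer $\eta$, define
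\[
\bA_K:=\bigvee_{i\in K}(\ba_i+\eta_i),\qquad
\bM_K:=\bigwedge_{i\in K}(\bm_i+\eta_i),
\]
with coordinates $A_{Kk}$ and $M_{Kk}$, and
\[
X_K:=\Big\{\by\in\bigcup_{i\in K}(X_i+\eta_i):\by\ge\bA_K\Big\}.
\]

\begin{thm}[{\cite[Theorem 5.11]{FZ}, corrected}]\label{T:lattice}
Suppose $\Phi$ has neither balanced loops nor loose edges.  Then $\chi(\bm)$
is a piecewise polynomial, of degree at most $1$ in each of the $nd$ variables
$m_{ik}$.  If $\bm_i\ge\hat\ba_j+\phi(P)$ for all $i,j$ and all paths $P$ from
$j$ to $i$, including those of length $0$, then
\begin{equation}\label{E:lattice}
\chi(\bm)=\sum_{B\text{ balanced}}(-1)^{|B|}\prod_K
\Big(\prod_{k=1}^d(M_{Kk}-A_{Kk}+1)-|X_K|\Big).
\end{equation}
Every piece of the right side has leading term $\prod_{i,k}m_{ik}$.
\end{thm}

\begin{proof}
Apply \eqref{E:list} to the lists $\{\by\in H_i:\by\le\bm_i\}$.  The factor of
$K$ counts the points of the box $[\bA_K,\bM_K]$ that are not in $X_K$, so it
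equals
\begin{equation}\label{E:factor}
\prod_k(M_{Kk}-A_{Kk}+1)^+
-\sum_{\by\in X_K}\prod_k\min\big\{1,(M_{Kk}-y_k+1)^+\big\}.
\end{equation}
This expression makes sense for real $\bm$.  Finitely many hyperplanes cut
$\bbR^{nd}$ into closed regions on which all the minima and positive parts are
resolved.  On such a region, each factor indexed by $K$ and $k$ is a constant,
or a constant plus $m_{ik}$ for some $i\in K$.  That proves the first
assertion.

For $i,j\in K$, a path in $K$ from $j$ to $i$ has gain $\eta_j-\eta_i$.  The
hypothesis on $\bm$ therefore gives $\bM_K\ge\hat\ba_j+\eta_j$ for all
$j\in K$.  Hence $\bM_K\ge\bA_K-(1,\ldots,1)$ and $\bM_K\ge\by$ for all
$\by\in X_K$, which reduces \eqref{E:factor} to the factor in
\eqref{E:lattice}.  There, $B=\eset$ contributes the leading term
$\prod m_{ik}$.  Any other balanced $B$ contains a link, so its term has
degree at most $d\,c(B)<dn$.
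\end{proof}

The formula in \cite{FZ} subtracts the size of the whole union
$\bigcup_{i\in K}(X_i+\eta_i)$ instead of $|X_K|$.  The two agree when the
union lies above $\bA_K$, and in particular when every $X_i$ is empty, as in
the count of integer matrices in \cite[Section 5.5]{FZ}.  In general the
change is necessary.

\begin{exam}\label{X:correction}
Let $d=1$ and join two vertices by an edge of gain $0$.  Take
$H_1=\{0,2,3,\ldots\}$ and $H_2=\{2,3,\ldots\}$, so that $X_1=\{1\}$ and
$X_2=\eset$.  The bounds $m_1=m_2=2$ satisfy the hypothesis, and the only
proper coloration is $(0,2)$.  Equation \eqref{E:lattice} gives
$2\cdot1-(1-0)=1$.  Subtracting the whole union would give
$2\cdot1-(1-1)=2$, because it removes the color $1$ from a box that does not
contain it.
\end{exam}

\end{document}
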